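\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{A short proof that open books have nice Heegaard diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Plamenevskaya proved that the monodromy of any open book can be isotoped so that every region of the Honda--Kazez--Mati\'c Heegaard diagram, except the one containing the basepoint, is a bigon or a square. Her proof relies on the Sarkar--Wang algorithm. We give a self-contained proof of about a page. It lists the regions once and deletes them from the list one at a time, using a single kind of finger move.
\end{abstract}

\maketitle

\section{The theorem}

Let $(S,h)$ be an open book for a closed contact $3$-manifold $(Y,\xi)$. Thus $S$ is a compact connected oriented surface with boundary, and $h$ is a diffeomorphism fixing $\partial S$ pointwise. We recall the Heegaard diagram of Honda, Kazez and Mati\'c \cite{HKM}.

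Choose disjoint properly embedded arcs $a_1,\dots,a_n$ that cut $S$ into a disk. Let $b_i$ be a small push-off of $a_i$, with endpoints moved in the positive direction along $\partial S$, that meets $a_i$ transversely in one point $c_i$. Glue two copies of $S$ along their boundaries to form $\Sigma=S_{1/2}\cup -S_0$, and put
\[
\alpha_i=(a_i\times\{\tfrac12\})\cup(a_i\times\{0\}),\qquad
\beta_i=(b_i\times\{\tfrac12\})\cup(h(b_i)\times\{0\}).
\]
After a small isotopy of $h$ in the interior of $S$, the systems $\alpha=\bigcup\alpha_i$ and $\beta=\bigcup\beta_i$ are transverse. Their intersection points divide them into \emph{$\alpha$-edges} and \emph{$\beta$-edges}. The components of $\Sigma\setminus(\alpha\cup\beta)$ are the \emph{regions}. A region that is a disk is a \emph{polygon}; its sides are alternately $\alpha$- and $\beta$-edges. A \emph{bigon} has two sides and a \emph{square} has four.

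The curves cut $S_{1/2}$ into one large disk $P$ and $2n$ thin triangles. Each triangle has a vertex at some $c_i$ and the opposite side on $\partial S$. The basepoint $z_0$ lies in $P$, and $D_0$ denotes the region containing it. The diagram is \emph{nice} if every region other than $D_0$ is a bigon or a square.

\begin{theorem}[Plamenevskaya {\cite[Theorem 1]{P}}]
For every open book $(S,h)$ for $(Y,\xi)$ and every choice of the arcs $a_i$, there is a diffeomorphism $\phi$ of $S$, isotopic to the identity relative to $\partial S$, such that the diagram of $(S,\phi\circ h)$ is nice.
\end{theorem}

Since $\phi\circ h$ is isotopic to $h$ relative to the boundary, $(S,\phi\circ h)$ is again an open book for $(Y,\xi)$. The theorem matters because $(c_1,\dots,c_n)$ represents the Heegaard Floer contact invariant \cite{HKM}, and the mod $2$ differential on $\widehat{CF}$ of a nice diagram is combinatorial \cite{SW}. We use neither fact.

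\subsection*{Previous proofs}
The proof in \cite{P} invokes the algorithm of Sarkar and Wang \cite[Section 4]{SW}, which contains most of the work. That algorithm first removes the regions that are not disks. It then assigns to each region a distance from $D_0$ and a badness. At each distance it lowers a lexicographically ordered tuple of badnesses by finger moves, while controlling how the distances change. The difficult case is a finger that returns to the region where it started. Depending on the side through which it returns, one either performs a handleslide or searches for a different finger, and a further argument shows that the search succeeds. Plamenevskaya observed that for an open book the fingers can be kept in $S_0$ and the handleslide does not occur.

Sarkar \cite{S} gives a version of the algorithm whose complexity is a triple; it also uses handleslides. Hales, Karabash and Lock \cite{HKL} streamline the returning case and reduce to distance one, but they do the latter by stabilizing the Heegaard diagram, which the theorem does not allow. The extensions in \cite{J,KMVW1,BGX,BW} and the implementation for open books in \cite{KMVW2} follow the scheme of \cite{SW}. Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} construct nice diagrams differently, from pants decompositions, but theirs are multi-pointed and are not the diagrams above. We know of no earlier proof of the theorem that avoids the Sarkar--Wang induction.

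\subsection*{What is new}
The contribution of this note is the proof. We keep the basic finger move of \cite{SW} and, as in \cite{P}, perform it in $S_0$. Two observations replace the rest of the algorithm.
\begin{enumerate}
\item The page cut along the arcs $h(b_i)$ is a disk, and the $\alpha$-edges are chords of this disk. So the regions other than $D_0$ are already polygons, and a finger travels in a tree. It cannot return through any side, and the whole difficult case disappears.
\item We put \emph{all} the initial regions on a list, bigons and squares included, and stop a finger as soon as it enters a listed region. A region waiting on the list may gain sides, but it is never cut off from its listed neighbours across $\beta$-edges. So the order of work is fixed at the start, and there are no distances or total badness to track.
\end{enumerate}
The proof uses no result from the papers cited.

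\section{The proof}

Let $G$ be the graph with a node for each region other than $D_0$ and a link for each $\alpha$-edge not bordering $D_0$. A link joins the regions on the two sides of its edge. Loops and double links count as cycles.

\begin{lemma}
For any monodromy, every region other than $D_0$ is a polygon, and $G$ has no cycles.
\end{lemma}

\begin{proof}
The arcs $b_i$ cut $S$ into a disk, so the arcs $h(b_i)$ cut $S_0$ into a disk $Q$. The $\alpha$-edges appear in $Q$ as disjoint chords, one for each edge. They cut $Q$ into smaller disks. Since each chord separates $Q$, the adjacency graph of these pieces is a tree. Now add $S_{1/2}$. Each thin triangle is attached to one piece along a single interval, and $P$ joins some of the pieces together to form $D_0$. Hence the other regions are disks, and $G$ is the tree with the pieces of $D_0$ deleted.
\end{proof}

\begin{proof}[Proof of the theorem]
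A \emph{list} is a sequence of distinct regions $D_0,D_1,\dots,D_m$, beginning with the region of the basepoint, such that
\begin{enumerate}
\item[(a)] each $D_j$ with $j\ge1$ shares a $\beta$-edge with an earlier region of the sequence;
\item[(b)] every unlisted region is a bigon or a square.
\end{enumerate}
A list exists: since $\Sigma\setminus\alpha$ is connected, we can list all the regions in an order satisfying (a). If $m=0$, the diagram is nice. So it suffices to show that a list with $m\geq1$ can be shortened after an isotopy of the monodromy.

If $R=D_m$ is a bigon or a square, delete it from the list. Otherwise, by the lemma, $R$ is a polygon with at least six sides. We shall isotope the monodromy to get a list of the same length whose last region has two fewer sides. Repeating this makes the last region a square, which we then delete.

\smallskip
\emph{The path.} By (a), $R$ shares a $\beta$-edge $e$ with some $D_i$, $i<m$. Let $e,x,f,y$ be consecutive sides of $R$, so that $y$ is an $\alpha$-edge. Draw a path $\gamma$ that starts on $e$, crosses $R$, and leaves through $y$. Whenever it enters an unlisted square, continue it out through the opposite side. Stop just after it enters any other region, and call that region $T$ (Figure~\ref{fig}).

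Until it reaches $D_0$, the path follows a walk in $G$ without backtracking. By the lemma it never visits a region twice. Hence it does stop, and $T\neq R$. By (b), $T$ is one of $D_0,\dots,D_{m-1}$ or an unlisted bigon.

\smallskip
\emph{The move.} The regions that $\gamma$ crosses meet $S_{1/2}$ only in thin triangles at their corners. So we can draw $\gamma$ as an embedded arc in the interior of $S_0$, meeting $\beta$ only at its initial point. Push a thin finger of $e$ along $\gamma$. This is done by a diffeomorphism $\psi$ of $S_0$, isotopic to the identity within a small neighbourhood of $\gamma$, and the result is the diagram of $(S,\psi\circ h)$. The only changes to the regions are the following.
\begin{itemize}
\item $R$ is cut into three parts: a square with $x$ and $f$ among its sides; the strip inside the finger, which becomes part of $D_i$; and a polygon $R'$ with two fewer sides than $R$.
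\item Each unlisted square crossed by $\gamma$ is cut into three squares.
\item The fingertip cuts a small bigon out of $T$. We keep the name $T$ for the remainder. If $T$ was a bigon, it is now a square.
\end{itemize}

The regions $D_0,\dots,D_{m-1},R'$ are distinct, and by this description they satisfy (b). They also satisfy (a). Indeed, $R'$ shares a $\beta$-edge with $D_i$ along the finger. The $\beta$-edges between the regions $D_0,\dots,D_{m-1}$ are untouched, because the only edge that moved was $e$, a side of $R$. So $D_0,\dots,D_{m-1},R'$ is the required list.

After finitely many moves we reach $m=0$. Take $\phi$ to be the composition of the initial perturbation and the diffeomorphisms $\psi$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \s in {0,6.8}{
\begin{scope}[xshift=\s cm]
\draw (0,0.6)--(1,1.2) (0,-0.6)--(1,-1.2);
\draw (2,-0.6)--(2,0.6) (2.9,-0.6)--(2.9,0.6) (3.8,-0.6)--(3.8,0.6);
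\draw[very thick] (1,1.2)--(2,0.6)--(4.3,0.6) arc (90:-90:0.6) --(2,-0.6)--(1,-1.2);
\node at (4.57,0) {$T$};
\node at (-0.55,-0.3) {$D_i$};
\node at (0.35,1.1) {$x$};
\node at (1.65,1.15) {$f$};
\end{scope}}
\draw[very thick] (0,-0.6)--(0,0.6);
\draw[dashed,->] (0,0)--(4.15,0);
\node at (-0.2,0.3) {$e$};
\node at (1.8,-0.3) {$y$};
\node at (2.45,0.25) {$\gamma$};
\node at (1,-0.6) {$R$};
\begin{scope}[xshift=6.8cm]
\draw[very thick] (0,0.6)--(0,0.15)--(4.05,0.15) arc (90:-90:0.15) --(0,-0.15)--(0,-0.6);
\node at (1,-0.6) {$R'$};
\end{scope}
\end{tikzpicture}
\caption{Before and after the move, when $R$ is a hexagon and $T$ is a bigon. The $\alpha$-edges are thin and the $\beta$-edges are thick.}
\label{fig}
\end{figure}

\section{Two complements}

The proof of the theorem is complete. The same argument gives a little more.

\subsection*{The region $D_0$ can be made a polygon too}
In \cite{P} the exceptional region is named after the polygon $P\subset S_{1/2}$. The whole region of $\Sigma$ containing $P$ need not be a disk, but this is easily arranged when $n\ge1$.

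Each of the $2n$ intervals in which $P$ meets $\partial S$ joins an endpoint of some $b_i$ to an endpoint of some $a_j$. Before making the list, push a finger of $h(b_i)$ in $S_0$ parallel to this interval and just across $a_j$. Now $D_0$ is $P$ with a triangle attached along each interval, so it is a disk. Each later move can only attach a strip to one side of $D_0$ and remove a small half-disk along one side, so $D_0$ remains a disk.

\subsection*{Arbitrary Heegaard diagrams}
Sarkar and Wang \cite[Theorem 1.2]{SW} make any pointed Heegaard diagram nice by isotopies and handleslides. Our argument proves the following form of their result: \emph{every Heegaard diagram $(\Sigma,\alpha,\beta,z_0)$ of genus $g\geq1$ with one basepoint can be made nice by an isotopy of $\beta$ in $\Sigma\setminus\{z_0\}$.}

The surface $\Sigma$ cut along $\beta$ is a sphere with $2g$ holes, and in particular is connected. First use finger moves to make every $\alpha$-curve meet $\beta$. Next join $z_0$ to the $2g$ holes by arcs that are disjoint except at $z_0$, and push fingers of $\beta$ along these arcs almost to $z_0$. Now
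\begin{itemize}
\item[$(*)$] every $\alpha$-curve meets $\beta$, and $D_0$ borders every $\beta$-curve from both sides.
\end{itemize}
In any diagram satisfying $(*)$, such a system of $2g$ arcs can be drawn inside $D_0$. Cutting $\Sigma$ along it and along $\beta$ gives a disk $Q$. The $\alpha$-edges are disjoint chords of $Q$, and each region other than $D_0$ is one of the pieces they cut out. So the conclusions of the lemma hold. The move of Section~2, with its fingertip kept away from $z_0$, preserves $(*)$. The induction on the list therefore applies, with the references to $S_0$ and the monodromy omitted.

\begin{thebibliography}{KMVW2}

\bibitem[BGX]{BGX} F.~Binns, G.~Guth and Y.~Xiao, \emph{Real sutured Heegaard Floer homology}, arXiv:2607.11082.

\bibitem[BW]{BW} F.~Binns and S.~Wan, \emph{The next-to-top term of the knot Floer homology of some non-fibered knots}, arXiv:2608.03900.

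\bibitem[HKL]{HKL} J.~Hales, D.~Karabash and M.~T.~Lock, \emph{A modification of the Sarkar--Wang algorithm and an analysis of its computational complexity}, arXiv:0711.4405.

\bibitem[HKM]{HKM} K.~Honda, W.~Kazez and G.~Mati\'c, \emph{On the contact class in Heegaard Floer homology}, J. Differential Geom. \textbf{83} (2009), 289--311.

\bibitem[J]{J} A.~Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. \textbf{12} (2008), 299--350.

\bibitem[KMVW1]{KMVW1} \c{C}.~Kutluhan, G.~Mati\'c, J.~Van Horn-Morris and A.~Wand, \emph{Filtering the Heegaard Floer contact invariant}, arXiv:1603.02673.

\bibitem[KMVW2]{KMVW2} \c{C}.~Kutluhan, G.~Mati\'c, J.~Van Horn-Morris and A.~Wand, \emph{Computing Heegaard Floer invariants of closed contact 3-manifolds from open books}, arXiv:2502.02403.

\bibitem[OSS]{OSS} P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o, \emph{Combinatorial Heegaard Floer homology and nice Heegaard diagrams}, Adv. Math. \textbf{231} (2012), 102--171.

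\bibitem[P]{P} O.~Plamenevskaya, \emph{A combinatorial description of the Heegaard Floer contact invariant}, Algebr. Geom. Topol. \textbf{7} (2007), 1201--1209; arXiv:math/0612322, whose numbering we follow.

\bibitem[S]{S} S.~Sarkar, \emph{Topics in Heegaard Floer homology}, arXiv:0906.2579.

\bibitem[SW]{SW} S.~Sarkar and J.~Wang, \emph{An algorithm for computing some Heegaard Floer homologies}, Ann. of Math. (2) \textbf{171} (2010), 1213--1236; arXiv:math/0607777.

\end{thebibliography}

\end{document}
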